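# Ellipticity of closed characteristics on compact convex hypersurfaces in $\mathbf R^{2n}$ under a finiteness condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $\Sigma\subset\mathbf R^{2n}$ be a smooth non-degenerate compact convex hypersurface with finitely many prime closed characteristics. We prove that $\Sigma$ carries at least $\min\{n,4\}$ elliptic closed characteristics. In every dimension, each of its $n$ non-alternating prime closed characteristics is elliptic unless its multipliers on the unit circle satisfy a sum resonance.*

**Running title:** Ellipticity of closed characteristics

## 1 Introduction and main results

Let $n\ge2$. Let $\Sigma\subset\mathbf R^{2n}$ be a $C^\infty$ compact hypersurface of positive Gauss curvature, bounding a convex body whose interior contains the origin. Write $H_2$ for the square of its gauge function. A *closed characteristic* is a periodic solution $(\tau,y)$, up to time shift, of
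$$\dot y=JH_2'(y),\qquad H_2(y)=1,\qquad J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.\tag{1.1}$$
The period $\tau$ equals the action $A(y)$. We call $y$ *prime* if $\tau$ is its minimal period, and we write $y^m$ for its $m$-th iterate.

Let $P_y\in\mathrm{Sp}(2n-2)$ be the linearized return map of $y$. Its eigenvalues are the non-trivial Floquet multipliers. We call $y$ *elliptic* if they all lie on the unit circle $\mathbf U$. We call $\Sigma$ *non-degenerate* if no $P_y$ has a root of unity as an eigenvalue. A prime $y$ is *alternating* if $P_y$ has an odd number of eigenvalues in $(-1,0)$.

For non-degenerate $\Sigma$, list the eigenvalues of $P_y$ on $\mathbf U$, with multiplicity, as
$$e^{\pm2\pi\sqrt{-1}\theta_1},\dots,e^{\pm2\pi\sqrt{-1}\theta_q},\qquad 0\le q\le n-1,$$
where the $e^{2\pi\sqrt{-1}\theta_l}$ are the Krein-positive ones. We call the $\theta_l$ the *rotation numbers*. Our convention is that $e^{2\pi\theta J}\in\mathrm{Sp}(2)$ has rotation number $\theta$. A *sum resonance* of $y$ is a relation
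$$m_1\theta_1+\dots+m_q\theta_q\in\mathbf Z,\qquad (m_1,\dots,m_q)\in\mathbf N_0^q\setminus\{0\}.\tag{1.2}$$
The absence of such relations is Moser's condition for formal stability [Mos]. Here it is imposed only on the multipliers in $\mathbf U$, and it holds automatically if $q\le1$.

The first elliptic closed characteristics were found under geometric assumptions. Ekeland [Eke1] found one under $\sqrt2$-pinching, Dell'Antonio, D'Onofrio and Ekeland [DDE] found one under central symmetry, and Wang [Wan] found two under $\sqrt{3/2}$-pinching.

A second line of work assumes that there are finitely many prime closed characteristics. In 2007, Wang, Hu and Long [WHL] conjectured that all of them are then irrationally elliptic. This is known in $\mathbf R^4$. In general dimension, Long and Zhu [LoZ] obtained one elliptic closed characteristic, and Hu and Ou [HuO] obtained two. In 2026, Liu and Ou [LiO] obtained three for non-degenerate $\Sigma\subset\mathbf R^6$. Çineli, Ginzburg and Gürel [CGG2] then showed that there are no others in that case, and that two irrationally elliptic ones exist in every dimension.

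In [CGG1] they had proved that a non-degenerate $\Sigma$ carries exactly $n$ non-alternating prime closed characteristics. They also proved that these are elliptic if no alternating one exists and the actions satisfy a non-resonance condition. For $n\ge4$, the best lower bound we know without such extra conditions is two.

The difficulty is the following. Two rotation numbers $\theta,-\theta$ have the same effect on all iterated indices as four multipliers off $\mathbf U$. Such a pair occurs on an irrational ellipsoid whose actions satisfy $1/A_1=1/A_2+1/A_3$. So index iteration cannot tell whether the corresponding orbit is elliptic. A hyperbolic orbit is excluded by the crossing energy theorem of [CGGM]. That theorem requires the orbit to be isolated as an invariant set, which can fail once there are center directions. Our main result treats such partially hyperbolic orbits.

**Theorem 1.1.** *Let $\Sigma\subset\mathbf R^{2n}$ be non-degenerate, with finitely many prime closed characteristics. Then every non-alternating prime closed characteristic without sum resonances is elliptic.*

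The next result has no hypothesis on multipliers or actions.

**Theorem 1.2.** *Let $\Sigma$ be as in Theorem 1.1. Then $\Sigma$ carries at least $\min\{n,4\}$ geometrically distinct elliptic closed characteristics.*

Irrational ellipsoids show that this bound is optimal in $\mathbf R^8$. If $\Sigma=-\Sigma$, there are no alternating closed characteristics by Theorem B of [CGG1]. So on a symmetric $\Sigma\subset\mathbf R^8$ as in Theorem 1.1, every closed characteristic is elliptic.

**Theorem 1.3.** *Let $\Sigma$ be as in Theorem 1.1, and let $A_1,\dots,A_n$ be the actions of its non-alternating prime closed characteristics. If $1/A_1,\dots,1/A_n$ span a $\mathbf Q$-vector space of dimension at least $n-1$, then all $n$ are elliptic.*

These results do not settle the conjecture of [WHL]. We assume smoothness and non-degeneracy, and we exclude neither alternating orbits nor Jordan blocks on $\mathbf U$. For $n\ge5$, orbits with a sum resonance may escape our argument.

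The proof compares two counts at a large time $k$. One is the number of closed characteristics with action slightly above $k$. The other is the number of rotation numbers of the given orbit that are about to pass an integer. A Borsuk–Ulam argument bounds the first by the second, while the index identities of [CGG1] give the opposite strict inequality for a non-elliptic orbit.

We use the broken trajectories of [Cha] and a variant of the Birkhoff–Lewis argument [BiL]. Lemma 4.2 is a quantitative relative of the crossing energy estimates in [GG1], [All] and [CGGM]. Lemma 3.3 is a form of the frequency matching in [GG2] and [CGG2]. Our use of the cyclic symmetry of iterated orbits is motivated by [Sei] and [ShZ].

We write $\mathbf N_0$ for the non-negative integers, $[x]$ for the integer part of $x$, and $\|x\|$ for the distance from $x$ to $\mathbf Z$. Homology and cohomology have coefficients in $\mathbf F_p$, with $p$ an odd prime. For a closed characteristic $y$, we write $i(y)=\mu_{CZ}(y)-n-1$ for the Ekeland index and $\hat i(y)$ for the mean index.

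From now on, $\Sigma$ is as in Theorem 1.1 and $z$ is a non-alternating prime closed characteristic. After a dilation, $A(z)=1$. Put $Z=z(\mathbf R)$. The letter $k$ denotes a large integer. The positive constants $C,c_0,c_1,\dots$ do not depend on $k$.

## 2 Critical point theory for closed characteristics

In this section we set up a finite dimensional action functional with a cyclic symmetry.

Fix a smooth function $\hat H\ge0$ on $\mathbf R^{2n}$ with the following properties.

- $\hat H=H_2$ where $1/8\le H_2\le4$, and $\hat H\le 1/8$ where $H_2\le1/8$.
- $\hat H''\ge c_0I$ where $H_2\le1/4$.
- $\hat H$ has positive radial derivative where $H_2\ge4$, and is a multiple of $|x|^2$ outside a compact set.

Near the origin, one can take a regularized maximum of $H_2$ and a small multiple of $1+|x|^2$.

Fix $\Lambda>16$ with $n\Lambda c_0/\pi>\hat i(z)+1$. Let $h$ be smooth and concave, with
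$$h(s)=\Lambda s\ \ (s\le\tfrac14),\qquad h''<0\ \text{ on }(\tfrac14,4),\qquad h'(1)=1,\qquad h'(s)=\lambda\ \ (s\ge4).$$
Here $\lambda>0$ is so small that $k\lambda$ is below every action and $k\lambda\sup|\hat H''|<1$. We take $h|_{[0,2]}$ and a bound for $|h''|$ independent of $k$. Put $H=h(\hat H)$.

The Hessian of $H$ is bounded independently of $k$. So we can fix $M\in\mathbf N$ such that the time-$1/M$ map $\varphi$ of $H$ satisfies $|D\varphi-I|\le1/10$. We require the same for the small perturbations of $H$ used in §4.

Write $x=(u,v)$ and $\varphi(u,v)=(U,V)$. Then $(U,v)$ are global coordinates on the graph of $\varphi$. The generating function
$$S(U,v)=U\cdot(V-v)-\int_0^{1/M}(u\cdot\dot v-H)\,dt$$
satisfies $\partial_US=V-v$ and $\partial_vS=u-U$. For $m\in\mathbf N$, define on $X_m=(\mathbf R^{2n})^{mM}$, with cyclic indices,
$$\Phi_m(x)=\sum_{i}\big(u_{i+1}\cdot(v_{i+1}-v_i)-S(u_{i+1},v_i)\big).\tag{2.1}$$
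This function is invariant under cyclic shifts. Its critical points are the $m$-periodic orbits of $H$, and its critical values are their Hamiltonian actions. Increasing $H$ decreases $\Phi_m$, because the variation of $S$ at fixed $(U,v)$ is the integral of the variation of $H$.

Put $|x|_1=\sum_i|x_i|$ and $|x|_\infty=\max_i|x_i|$. For fixed $x_i$, the pair $(\partial_{u_{i+1}}\Phi_m,\partial_{v_i}\Phi_m)$ is a uniformly bi-Lipschitz function of $x_{i+1}$ that vanishes at $\varphi(x_i)$. Hence
$$\sum_i|x_{i+1}-\varphi(x_i)|\le C|\nabla\Phi_m(x)|_1.\tag{2.2}$$

Let $\gamma$ be the linearized flow along a critical orbit, and let $i_1(\gamma)$ be its Maslov-type index [Lon]. The Morse index of the critical point is $nmM+i_1(\gamma)$, and its nullity is $\dim\ker(\gamma(m)-I)$; see [Maz].

Suppose the orbit lies on the level $H_2=s\in(1/4,4)$ and traces a closed characteristic $y$, so that $mh'(s)=A(y)$. Then $\gamma$ splits into the transverse flow and a non-trivial shear, whose sign is determined by $h''<0$. As for $h(s)=s^{\alpha/2}$ with $1<\alpha<2$ (Theorem 15.1.1 of [Lon]), we get
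$$\text{Morse index}=nmM+n+i(y),\qquad \text{nullity}=1.\tag{2.3}$$

Put $\Phi=\Phi_k$, $d=nkM+n$ and $c=k(1-h(1))$.

**Proposition 2.1.** *For large $k$ the following hold.*

*(i) Each closed characteristic $y$ with $A(y)<k\Lambda$ gives a non-degenerate critical circle of $\Phi$, of index $d+i(y)$. Its critical value is an increasing function of $A(y)$, with derivative in $(1/4,4)$. For $z^k$ this value is $c$.*

*(ii) Every other critical point has value greater than $c+1$ and index greater than $d+i(z^k)+k/2$.*

*(iii) $\Phi$ satisfies the Palais–Smale condition. The homology of $X_k$ relative to a sufficiently low sublevel set is $\mathbf F_p$, in degree $d$.*

**Proof.** The circles in (i) are the orbits in $\{1/4<H_2<4\}$. The critical value is $sA-kh(s)$, where $kh'(s)=A$. Its derivative with respect to $A$ is $s$.

There are no $k$-periodic orbits in $\{H_2\ge4\}$. Indeed, $H$ has no critical points there, and $k|H''|<1$ excludes non-constant orbits by Wirtinger's inequality.

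An orbit in $\{H_2\le1/4\}$ has critical value $\Lambda\int_0^k(\frac12x\cdot\hat H'-\hat H)\,dt$. The integrand vanishes where $H_2\ge1/8$. Elsewhere it is at least $-\frac12(\hat H(x)+\hat H(0))\ge-1/8$, by convexity. So the value is at least $-k\Lambda/8$, whereas $c\le k(1-\Lambda/4)$.

Along such an orbit, $H''\ge\Lambda c_0I$. Monotonicity of the index gives a Morse index of at least $d+nk\Lambda c_0/\pi-2n$. The choice of $\Lambda$ now gives (ii).

Finally, $\Phi$ differs by a function with bounded gradient from the functional (2.1) of a small multiple of $|x|^2$. That functional is a non-degenerate quadratic form of index $d$. This gives (iii) by the standard argument of [CoZ]. ∎

## 3 Index theory for closed characteristics

In this section we draw one topological and one arithmetic consequence from the distribution of indices.

Let $\theta_1,\dots,\theta_q$ be the rotation numbers of $z$. They are irrational. Put $B(x)=1-2(x-[x])$. The iteration formula (Theorem 8.3.1 of [Lon]; see also §2.1 of [CGG2]) reads
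$$i(z^m)=m\,\hat i(z)+\sum_{l=1}^qB(m\theta_l)-n-1.\tag{3.1}$$

An even iterate of an alternating closed characteristic is called *bad*. All other closed characteristics are *good*. Convex hypersurfaces are dynamically convex, so the following theorem applies.

**Theorem 3.1.** (Theorems A, E and Corollary D of [CGG1], as stated in §2.2 of [CGG2].) *There are exactly $n$ non-alternating prime closed characteristics. The actions of distinct prime closed characteristics have irrational ratio. The index is a non-decreasing function of the action on the set of all closed characteristics. The good ones, ordered by action, have indices $0,2,4,\dots$.*

The parity of the index alternates along the iterates of an alternating orbit. Hence bad closed characteristics have odd index.

Let $\mathcal O_0,\mathcal O_1,\dots$ be the critical circles of the good closed characteristics, ordered by action. Thus $\mathcal O_b$ has index $d+2b$. Let $\mathcal O_a$ be the circle of $z^k$.

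**Lemma 3.2.** *Suppose $n_1\ge0$ and the critical value of $\mathcal O_{a+n_1}$ is below $c+1$. Let $Y^-$ be a sublevel set just below $\mathcal O_a$, and $Y^+$ one just above $\mathcal O_{a+n_1}$. For large $k$, the negative bundle of $\mathcal O_a$ is orientable. Moreover, $H^*(Y^+,Y^-)$ is $\mathbf F_p$ in degrees $d+2a$ and $d+2a+2n_1+1$, and is zero otherwise.*

**Proof.** Take all homology groups relative to a sufficiently low sublevel set. Note that $n_1$ is bounded independently of $k$. For $a\le b\le a+n_1$, let $Y_b$ be a sublevel set just above $\mathcal O_b$.

All critical points above $Y_b$ have index at least $d+2b+1$. The degenerate ones in Proposition 2.1(ii) can be made non-degenerate by a $C^2$-small perturbation, without lowering indices. Hence $H_\ell(Y_b)\cong H_\ell(X_k)$ for $\ell<d+2b$.

All circles below $\mathcal O_b$ have index at most $d+2b-1$. Hence $H_\ell(Y_b)=0$ for $\ell>d+2b+1$. Also, $H_{d+2b+1}(Y_b)$ embeds in the local homology of $\mathcal O_b$ in that degree. This local group is $\mathbf F_p$ if the negative bundle is orientable, and zero otherwise.

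Each circle contributes zero to the Euler characteristic, so
$$1+\dim H_{d+2b}(Y_b)-\dim H_{d+2b+1}(Y_b)=0.$$
Therefore the negative bundle is orientable, and $H_*(Y_b)$ is $\mathbf F_p$ exactly in degrees $d$ and $d+2b+1$.

The exact sequence of $(Y_a,Y^-)$ now shows that $H_*(Y^-)$ is $\mathbf F_p$ exactly in degrees $d$ and $d+2a-1$. All the groups in degree $d$ map isomorphically to $H_d(X_k)$. The exact sequence of $(Y^+,Y^-)$ finishes the proof. ∎

Number the prime closed characteristics $y_1=z,y_2,\dots$, so that the first $n$ are the non-alternating ones. Put $\alpha_j=A(z)/A(y_j)$. Define a finitely supported signed measure on $\mathbf R/\mathbf Z$ by
$$\nu=\sum_{j\ge2}\delta_{\alpha_j}-\sum_{j>n}\delta_{\alpha_j/2}-\sum_{l=1}^q\delta_{\theta_l}.\tag{3.2}$$
Let $\mathcal X$ be the set of points appearing in (3.2). They are all irrational. The total mass of $\nu$ is $n-1-q$.

**Lemma 3.3.** *We have $\nu(x)=\nu(-x)$ for every $x$. In particular, $n-1-q$ is even.*

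**Proof.** By Theorem 3.1, $i(z^m)$ is twice the number of good closed characteristics of action less than $m$. That is,
$$i(z^m)=2(m-1)+2\sum_{j\ge2}[m\alpha_j]-2\sum_{j>n}[m\alpha_j/2].$$
Substitute $2[x]=2x-1+B(x)$ and compare with (3.1). The linear terms agree because the remaining terms are bounded. Both constant terms equal $-n-1$. Hence
$$\sum_x\nu(x)B(mx)=0\qquad\text{for all }m\ge1.$$

Let $x$ be irrational and $\beta\in\mathbf R/\mathbf Z$. By equidistribution, the mean over $m$ of $B(mx)e^{-2\pi\sqrt{-1}m\beta}$ is the Fourier coefficient $1/(\pi\sqrt{-1}s)$ if $\beta=sx$ for an integer $s\ne0$. Otherwise the mean is zero. Put $\nu^-(x)=\nu(x)-\nu(-x)$. We obtain
$$\sum_{s\ge1}\frac1s\sum_{x:\,sx=\beta}\nu^-(x)=0\qquad\text{for every }\beta.$$

Suppose $\nu^-\ne0$. Its support is a finite set of irrational points. So it contains a point $\beta$ that is not of the form $sx$ with $s\ge2$ and $x$ in the support. For this $\beta$, the last identity gives $\nu^-(\beta)=0$, a contradiction. ∎

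We need the following theorem of Vinogradov type.

**Theorem 3.4.** ([Mat]) *For each irrational $\gamma$, there are infinitely many primes $p$ with $\|p\gamma\|<p^{-3/10}$.*

**Lemma 3.5.** *Suppose $z$ is not elliptic and has no sum resonance. Then there are $Q\in\mathbf N$, $\eta>0$ and infinitely many primes $p$ with the following property. For $k=Qp$, there is $\delta\in[k^{-1/4},k^{-\eta}]$ such that*
$$\|k\theta_l+\delta\|\ge\delta/2\qquad(1\le l\le q),\tag{3.3}$$
*and the number of good closed characteristics with action in $(k,k+C\delta k^{-\eta}]$ is strictly greater than*
$$n_0=\sum_{l=1}^q\big([k\theta_l+\delta]-[k\theta_l]\big).\tag{3.4}$$

**Proof.** Call irrational points $x,x'\in\mathbf R/\mathbf Z$ equivalent if $sx=s'x'$ for some non-zero integers $s,s'$. Since $\nu$ has positive total mass, some equivalence class $L_0$ has $\nu(L_0)>0$.

Choose $\gamma\in L_0$ and $Q$ such that $Qx\in\mathbf Z\gamma$ for all $x\in L_0\cap\mathcal X$. For the large primes given by Theorem 3.4, these points satisfy $\|kx\|\le k^{-1/4}$.

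Let $s=\#\mathcal X$ and $\eta=1/(4s+8)$. One of the intervals
$$(k^{-(b+1)\eta},k^{-b\eta}],\qquad 1\le b\le s+1,$$
contains none of the numbers $\|kx\|$, $x\in\mathcal X$. Let $2\delta$ be its right endpoint. Then each $x\in\mathcal X$ satisfies
$$\|kx\|\le2\delta k^{-\eta}\qquad\text{or}\qquad\|kx\|>2\delta.\tag{3.5}$$
This gives (3.3) for large $k$. The points of $L_0\cap\mathcal X$ satisfy the first alternative.

Let $T^+\subset\mathbf R/\mathbf Z$ be the set of $x$ such that $kx$ lies below an integer by a positive amount at most $2\delta k^{-\eta}$. Put $T^-=-T^+$. For a class $L$, define two pairs of numbers.

- $t^\pm_L$ is the number of $l$ with $\theta_l\in L\cap T^\pm$.
- $g^\pm_L$ is the number of $j\ge2$ such that $\alpha_j\in L\cap T^\pm$ and $y_j^m$ is good, where $m$ is the integer nearest to $k\alpha_j$.

For $j>n$, (3.5) shows that $\alpha_j/2\in T^\pm$ exactly when $\alpha_j\in T^\pm$ and this integer $m$ is even. Thus $\nu(L\cap T^\pm)=g_L^\pm-t_L^\pm$. Lemma 3.3 gives
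$$g_L^+-t_L^+=g_L^--t_L^-.\tag{3.6}$$

If $\theta_l,\theta_{l'}\in L$, there is a fixed relation $s\theta_l=s'\theta_{l'}$ in $\mathbf R/\mathbf Z$. The integers $s,s'$ have the same sign, since there is no sum resonance. For large $k$, it is therefore impossible that $\theta_l\in T^+$ and $\theta_{l'}\in T^-$. So one of $t_L^\pm$ vanishes, and the number (3.6) is non-negative.

For $L=L_0$, this number equals $\nu(L_0)/2>0$. Summing over the classes gives
$$\sum_Lg_L^+>\sum_Lt_L^+=n_0.$$
Each closed characteristic counted on the left has action $k+A(y_j)\|k\alpha_j\|$, which lies in the required interval. ∎

## 4 The flow near a closed characteristic

In this section $z$ has no sum resonance. We show that its center dynamics is linear to every order, and deduce a lower bound for a gradient.

Let $E_t\subset T_{z(t)}\Sigma$ be the symplectic complement of $\mathrm{span}(z(t),\dot z(t))$. Let $f$ be the return map of a local section tangent to $E_0$.

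Since $\theta_l+\theta_{l'}\notin\mathbf Z$, the eigenvalues of $P_z$ on $\mathbf U$ are Krein-definite. Hence $E_0$ splits symplectically as $\mathbf C^q\oplus\mathbf R^{2(n-1-q)}$, and
$$P_z=R\oplus D,\qquad R=\mathrm{diag}(e^{2\pi\sqrt{-1}\theta_l}),$$
where $D$ has no eigenvalues on $\mathbf U$.

**Lemma 4.1.** *For every $N\ge3$, there are $C^3$ coordinates $w=(a,b)$ on the section, tangent to this splitting, in which*
$$f(a,b)=(Ra,Db)+O(|a|^N+|b||w|).\tag{4.1}$$

**Proof.** We may assume $q\ge1$. Restrict $f$ to a local center manifold of class $C^{N+5}$, which is a symplectic submanifold. Call the restriction $f_c$. Birkhoff's normalization gives Darboux coordinates in which either $f_c(a)=Ra+O(|a|^N)$, or
$$f_c(a)=R\big(a+J\nabla W_0(a)\big)+O(|a|^m).\tag{4.2}$$
Here $W_0\ne0$ is an $R$-invariant homogeneous polynomial of degree $m$, with $3\le m\le N$.

In the first case, choose coordinates in which the center manifold is $\{b=0\}$. This gives (4.1). We show that (4.2) is impossible.

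The lattice of integer relations among $\theta_1,\dots,\theta_q$ modulo $1$ contains no non-zero non-negative vector. By Gordan's theorem of the alternative, it is orthogonal to a vector $\xi$ whose entries are all positive. Put
$$I(a)=\tfrac12\sum_l\xi_l|a_l|^2.$$
By Kronecker's theorem, every map in the Hamiltonian flow of $I$ is a limit of powers $R^\ell$ with $\ell\to\infty$. In particular, this flow preserves $W_0$.

Suppose $W_0$ takes a positive value, and put $W=W_0-I$. In the other case, use $W=W_0+I$ and apply the following argument to $-W$.

Let $\Omega$ be the part of the ellipsoid $\{I=1\}$ where $W_0$ is at least half its maximum. For $a\in\Omega$, the function $t\mapsto W(ta)$ has a unique positive critical point, and it is non-degenerate. The critical value is a strictly increasing function of $W_0(a)$.

If $\widetilde W$ is $C^2$-close to $W$ on a large fixed ball, these radial critical points persist. Their value is a $C^1$ function on $\Omega$, and it attains its maximum in the interior. Thus every such $\widetilde W$ has a critical point bounded away from $0$.

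For small $\tau>0$, the time-$\tau$ map of $W$ has generating function $\tau W+O(\tau^2)$ in $C^2$ on this ball. Fix $\tau$ small. Then every symplectic map sufficiently $C^1$-close to that time-$\tau$ map has a non-zero fixed point.

Choose $\ell\to\infty$ such that $R^\ell$ tends to the time-$\tau$ map of $W-W_0$. Define $\varsigma$ by $\varsigma^{m-2}=\tau/\ell$. By (4.2),
$$\varsigma^{-1}f_c(\varsigma a)=R\Big(a+\frac\tau\ell J\nabla W_0(a)+o(1/\ell)\Big)$$
in $C^1$ on bounded sets. The isometry $R$ commutes with $J\nabla W_0$. By convergence of Euler's method, $\varsigma^{-1}f_c^\ell(\varsigma a)$ tends in $C^1$ to the time-$\tau$ map of $W$.

Hence $f$ has non-zero periodic points tending to $0$. This contradicts the finiteness of the set of prime closed characteristics. ∎

We next perturb $H$ so as to turn the center directions. Let $\Psi(t):E_0\to E_t$ be the linearized flow, and let $\Pi:E_0\to\mathbf C^q$ be the projection. The quadratic forms
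$$w\mapsto\pi|\Pi\Psi(t)^{-1}w|^2\qquad\text{on }E_t$$
are $1$-periodic in $t$, because $R$ is unitary.

Choose a compactly supported smooth function $K\ge0$ that vanishes on $Z$, is homogeneous of degree zero near $Z$, and has these forms as its quadratic part on $E_t$. For small $\kappa>0$, put
$$H^\kappa=h\big((1+\kappa K)\hat H\big)\ge H.$$
Let $\varphi_\kappa$ and $\Phi_m^\kappa\le\Phi_m$ be the corresponding map and functional.

Near $Z$, the function $(1+\kappa K)H_2$ defines a hypersurface $\Sigma_\kappa$, which we identify radially with $\Sigma$. The curve $z$ is still a closed characteristic of action $1$. Its transverse linearized flow is $\Psi(t)(e^{2\pi\sqrt{-1}\kappa t}\oplus I)$. So its rotation numbers are $\theta_l+\kappa$, and its return map satisfies
$$f_\kappa(a,b)=(R_\kappa a,Db)+O(|a|^N+|b||w|+\kappa|w|^2),\qquad R_\kappa=e^{2\pi\sqrt{-1}\kappa}R.\tag{4.3}$$

Now assume that $z$ is not elliptic. Take $k=Qp$, $\eta$ and $\delta$ from Lemma 3.5, and put
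$$\kappa=\delta/k,\qquad r=k^{-\eta/4},\qquad \Phi^\kappa=\Phi_k^\kappa.$$
Fix $N\ge1+8/\eta$. For $x\in X_k$, define
$$e_i=x_{i+1}-\varphi_\kappa(x_i),\qquad \rho(x)=\max_i\big(\mathrm{dist}(x_i,Z)+|e_i|\big).$$
The function $\rho$ is $4$-Lipschitz for $|\cdot|_\infty$.

If $\rho(x)$ is small, the sequence $x$ follows $Z$ and has a well-defined, locally constant winding number. Let $\mathcal B$ be the compact set of sequences with $\rho\le r$ and winding number $k$. The zero set of $\rho$ in $\mathcal B$ is the circle $\mathcal O=\mathcal O_a$ of $z^k$.

**Lemma 4.2.** *For large $k$, we have $|\nabla\Phi^\kappa(x)|_1\ge c_1\delta\rho(x)$ for all $x\in\mathcal B$.*

**Proof.** Put $E=\sum_i|e_i|$. By (2.2), it suffices to prove $\delta\rho\le CE$.

Write $x_i=\sqrt{s_i}\,\zeta_i$ with $\zeta_i\in\Sigma_\kappa$. The map $\varphi_\kappa$ preserves $s$, and moves $\zeta$ along the flow of $\Sigma_\kappa$ for time $h'(s)/M$.

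Choose a smooth angle function $t$ near $Z$, with $t(z(\tau))=\tau$ modulo $1$, whose zero set is our section. The angles of the $\zeta_i$ lift to real numbers satisfying $t_{i+kM}=t_i+k$ and
$$t_{i+1}-t_i=h'(s_i)/M+O\big(\mathrm{dist}(\zeta_i,Z)+|e_i|\big).\tag{4.4}$$
These increments lie in $[1/(2M),2/M]$.

For $m\in\mathbf Z$, let $i_m$ be the first index with $t_{i_m}\ge m$. Let $w_m=(a_m,b_m)$ be the point where the orbit of $\zeta_{i_m}$ last crossed the section. Then $w_{m+k}=w_m$.

Each block $i_m\le i<i_{m+1}$ has bounded length. Let $E_m$ be the sum of the $|e_i|$ in this block. Then
$$|w_{m+1}-f_\kappa(w_m)|\le CE_m,\qquad \mathrm{dist}(\zeta_i,Z)\le C(|w_m|+E_m)\quad(i_m\le i<i_{m+1}).\tag{4.5}$$

Put $\bar w=\max_m|w_m|$, so that $\bar w\le Cr$. Since $D$ is hyperbolic, the operator $(b_m)\mapsto(b_{m+1}-Db_m)$ on $k$-periodic sequences has an inverse bounded in $\ell^1$, uniformly in $k$. By (4.3) and (4.5),
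$$\sum_m|b_m|\le C\Big(E+k\bar w^N+\bar w\sum_m|b_m|+\delta\bar w^2\Big).$$
Absorbing the third term gives
$$\sum_m|b_m|\le C(E+k\bar w^N+\delta\bar w^2).\tag{4.6}$$

Next, iterate the equation for $a_m$ over one period. Since $R_\kappa$ is unitary, (4.6) gives
$$|(R_\kappa^k-I)a_m|\le C(E+k\bar w^N+\delta\bar w^2).$$
By (3.3), the left side is at least $\delta|a_m|$. Together with (4.6), this yields
$$\delta\bar w\le C(E+k\bar w^N+\delta\bar w^2).$$
We have $k\bar w^{N-1}\le C/k=o(\delta)$ and $\bar w=o(1)$. Hence $\delta\bar w\le CE$.

Finally, the $s_i$ differ from one another by at most $CE$. Summing (4.4) shows that the mean of the $h'(s_i)$ is $1+O(\bar w+E)$. Since $h'(1)=1$ and $h''(1)\ne0$, we get $|s_i-1|\le C(\bar w+E)$. Thus
$$\rho\le C(\bar w+E)\le CE/\delta.\qquad ∎$$

## 5 Proofs of the main theorems

Until the end of the proof of Theorem 1.1, we suppose that $z$ is not elliptic and has no sum resonance. We keep the notation of §4.

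Let $G=\mathbf Z/p\mathbf Z$ act on $X_k$ by shifting indices by multiples of $QM$. Both $\Phi$ and $\Phi^\kappa$ are invariant. The fixed subspace is $X_Q$, where these functions equal $p\Phi_Q$ and $p\Phi_Q^\kappa$. The circle $\mathcal O$ is fixed pointwise.

Put $\ell=d+i(z^k)$. The circle $\mathcal O$ is critical for both functions, at level $c$. For $\Phi$ it has index $\ell$. By (2.3), (3.1) and (3.3), it is non-degenerate for $\Phi^\kappa$, with index $\ell+2n_0$.

Since $Q$ is fixed and $\kappa\to0$, we also have, for large $k$,
$$\mathrm{ind}(\Phi_Q^\kappa,\mathcal O)=\mathrm{ind}(\Phi_Q,\mathcal O).\tag{5.1}$$

Fix $x^0\in\mathcal O$, and put $\epsilon=c_1\delta r^2/200$.

**Lemma 5.1.** *There is a compact $G$-invariant embedded disc $\Delta\subset X_k$ through $x^0$, of codimension $\ell+2n_0+1$, with the following properties.*

*(i) $\Phi^\kappa>c$ on $\Delta\setminus\{x^0\}$, and $\Phi^\kappa=c+\epsilon$ on $\partial\Delta$.*

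*(ii) $T_{x^0}\Delta$ is a maximal positive subspace for the Hessian of $\Phi^\kappa$.*

**Proof.** Let $\nabla_i\Phi^\kappa$ be the gradient with respect to $x_i$. For $\varsigma>0$, define a vector field $V$ by
$$V_i=\frac{\nabla_i\Phi^\kappa}{\sqrt{|\nabla_i\Phi^\kappa|^2+\varsigma^2}}.$$
It is the gradient of $\Phi^\kappa$ for a $G$-invariant Riemannian metric. It satisfies
$$|V|_\infty\le1,\qquad d\Phi^\kappa(V)\ge|\nabla\Phi^\kappa|_1-kM\varsigma.$$
Choose $\varsigma$ small. By Lemma 4.2, $d\Phi^\kappa(V)\ge c_1\delta r/8$ on $\mathcal B\cap\{\rho\ge r/4\}$.

An orbit of $V$ needs time at least $r/16$ to pass from $\rho=r/4$ to $\rho=r/2$. During this passage, $\Phi^\kappa$ increases by at least $c_1\delta r^2/128>\epsilon$.

Consider the unstable manifold of $x^0$. Lemma 4.2 shows that $\mathcal B\setminus\mathcal O$ contains no critical points. So every non-constant orbit in this manifold reaches the level $c+\epsilon$ in finite time, before it reaches $\rho=r/2$. The part of the unstable manifold where $\Phi^\kappa\le c+\epsilon$ is the required disc. ∎

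The following comparison is the main step.

**Lemma 5.2.** *For large $k$, at most $n_0$ good closed characteristics have action in $(k,k+\epsilon/5)$.*

**Proof.** Let $n_1$ be their number, and suppose $n_1>n_0$. By Proposition 2.1(i), their critical values lie in $(c,c+\epsilon)$. Write
$$H^*(BG)=\mathbf F_p[\omega]\otimes\mathbf F_p[\sigma]/(\sigma^2),\qquad \deg\omega=2,\quad\deg\sigma=1.$$
We construct an equivariant class $\vartheta$, and show both that $\sigma\vartheta=0$ and that $\sigma\vartheta\ne0$.

Put $\mathcal W=\{\Phi<c+\epsilon\}$. Since $\Phi\ge\Phi^\kappa$, the boundary of $\Delta$ misses $\mathcal W$. So $\Delta\cap\mathcal W$ is a submanifold without boundary, closed in $\mathcal W$, and disjoint from $\{\Phi<c\}$. Its normal bundle is orientable. The group $G$ preserves the orientation because $p$ is odd. Hence there is an equivariant Thom class in $H_G^{\ell+2n_0+1}(\mathcal W,\mathcal W\setminus\Delta)$.

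Let $\mathcal N$ be a small $G$-invariant negative disc bundle of $\Phi$ along $\mathcal O$. Thus $\Phi<c$ on $\mathcal N\setminus\mathcal O$. Choose $Y^\pm$ as in Lemma 3.2, with $Y^+\subset\mathcal W$ and $\partial\mathcal N\subset Y^-$. The Thom class restricts to a class
$$\vartheta\in H_G^{\ell+2n_0+1}(Y^+,Y^-).$$

By Lemma 3.2, the spectral sequence of the Borel construction of $(Y^+,Y^-)$ has only two rows, in degrees $\ell$ and $\ell+2n_1+1$. The degree of $\vartheta$ lies below the second row. Therefore
$$\vartheta=\sigma\omega^{n_0}\beta\qquad\text{for some }\beta\in H_G^\ell(Y^+,Y^-).$$
It follows that $\sigma\vartheta=0$.

We now restrict $\vartheta$ to $(\mathcal N,\partial\mathcal N)$. On $\mathcal N$ we have $\Phi^\kappa\le\Phi\le c$, with equality throughout at $x^0$. Hence $\mathcal N\cap\Delta=\{x^0\}$.

The Hessian of $\Phi^\kappa$ is non-positive on $T_{x^0}\mathcal N$ and positive definite on $T_{x^0}\Delta$. So these two spaces intersect trivially, and the representation
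$$\mathcal V=X_k/(T_{x^0}\mathcal N\oplus T_{x^0}\Delta)$$
has dimension $2n_0$.

The dimension of its fixed subspace is the difference of the two indices in (5.1), which is zero. Thus $\mathcal V$ is a sum of $n_0$ non-trivial two-dimensional representations of $G$. Its Euler class $e(\mathcal V)$ is a non-zero multiple of $\omega^{n_0}$.

Near $x^0$, consider the projection of $\mathcal N$ to the normal space of $\Delta$. It is equivariantly homotopic to its injective linearization, through maps with an isolated zero. Consequently,
$$\vartheta|_{(\mathcal N,\partial\mathcal N)}=\pm e(\mathcal V)\,\vartheta_0,$$
where $\vartheta_0$ is the equivariant Thom class of the point $x^0$ in $\mathcal N$.

By Lemma 3.2, $\mathcal N$ is orientable. By the Thom isomorphism, $H_G^*(\mathcal N,\partial\mathcal N)$ is a free $H^*(BG)$-module. A basis consists of the Thom class of $\mathcal O$ and the class $\vartheta_0$. Hence $\sigma\omega^{n_0}\vartheta_0\ne0$, and so $\sigma\vartheta\ne0$. This is a contradiction. ∎

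**Proof of Theorem 1.1.** Suppose $z$ has no sum resonance and is not elliptic. By Lemma 3.5, more than $n_0$ good closed characteristics have action in $(k,k+C\delta k^{-\eta}]$. On the other hand,
$$\epsilon/5=c_1\delta k^{-\eta/2}/1000>C\delta k^{-\eta}$$
for large $k$. This contradicts Lemma 5.2. ∎

**Proof of Theorem 1.2.** Let $y_1,\dots,y_n$ be the non-alternating prime closed characteristics, with actions $A_1,\dots,A_n$. For a $\mathbf Q$-linear map $\chi:\mathbf R\to\mathbf R$, put
$$\chi_j=A_j\,\chi(1/A_j).$$
The numbers $1/A_j$ are pairwise independent over $\mathbf Q$. So the $\chi_j$ are distinct for a generic choice of $\chi$ on the span of the $1/A_j$.

**Claim.** *If the $\chi_j$ are distinct and $\chi_i$ is one of the two smallest, then $y_i$ is elliptic.*

Apply §3 to $z=y_i$; the measure $\nu$ is unchanged by dilations. Define
$$\psi(x)=\chi(x/A_i)-x\,\chi(1/A_i).$$
This map is $\mathbf Q$-linear and vanishes at $1$. It therefore defines an odd function on $\mathbf R/\mathbf Z$. Moreover,
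$$\psi(A_i/A_j)=(\chi_j-\chi_i)/A_j.$$

By Lemma 3.3, the integral of $\operatorname{sign}\psi$ against $\nu$ is zero. The two terms in (3.2) belonging to an alternating orbit cancel in this integral, since $\psi(x/2)=\psi(x)/2$. Hence
$$\sum_{l=1}^q\operatorname{sign}\psi(\theta_l)=\sum_{j\le n,\ j\ne i}\operatorname{sign}(\chi_j-\chi_i)\ge n-3.\tag{5.2}$$

Suppose $y_i$ is not elliptic. Then $n-1-q$ is positive and even, so $q\le n-3$. By (5.2), $\psi(\theta_l)>0$ for every $l$. Applying $\psi$ to (1.2) shows that $y_i$ has no sum resonance. This contradicts Theorem 1.1, and the claim follows.

Applying the claim to $\chi$ and to $-\chi$ gives $\min\{n,4\}$ distinct elliptic closed characteristics. ∎

**Proof of Theorem 1.3.** Fix $i$. Up to scaling, there is at most one rational relation among the $1/A_j$, and it involves more than one index. So there is $j_0\ne i$ such that the numbers $1/A_j$, $j\ne j_0$, are independent over $\mathbf Q$.

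We can therefore choose $\chi$ with $\chi_i<\chi_j$ for all $j\ne i,j_0$. A small perturbation makes all the $\chi_j$ distinct. Then $\chi_i$ is one of the two smallest, and the claim above shows that $y_i$ is elliptic. ∎

**Remark 5.3.** The conclusion of Lemma 4.1 can fail for a local symplectic map with a sum resonance, even if it has no other periodic points. Take irrational $\theta_1,\theta_2$ with $2\theta_1+\theta_2\in\mathbf Z$, and compose $R$ with the time-one map of $\mathrm{Re}(a_1^2a_2)$. The function $\mathrm{Im}(a_1^2a_2)$ is strictly monotone along orbits off $\{a_1=0\}$, and on $\{a_1=0\}$ the map is an irrational rotation. So the origin is the only periodic point, but the resonant term cannot be removed. Such terms are the obstacle to extending Theorem 1.2 to all $n$ non-alternating closed characteristics by this method.

## References

[All] S. Allais, On periodic points of Hamiltonian diffeomorphisms of $\mathbf{CP}^d$ via generating functions. *J. Symplectic Geom.* 20 (2022).

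[BiL] G. D. Birkhoff and D. C. Lewis, On the periodic motions near a given periodic motion of a dynamical system. *Ann. Mat. Pura Appl.* 12 (1934).

[Cha] M. Chaperon, Une idée du type « géodésiques brisées » pour les systèmes hamiltoniens. *C. R. Acad. Sci. Paris* 298 (1984).

[CGG1] E. Çineli, V. L. Ginzburg and B. Z. Gürel, Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures. arXiv:2410.13093.

[CGG2] E. Çineli, V. L. Ginzburg and B. Z. Gürel, On the Hofer–Zehnder conjecture for Reeb flows without symmetry. arXiv:2611.17542.

[CGGM] E. Çineli, V. L. Ginzburg, B. Z. Gürel and M. Mazzucchelli, Invariant sets and hyperbolic closed Reeb orbits. arXiv:2309.04576.

[CoZ] C. Conley and E. Zehnder, Morse-type index theory for flows and periodic solutions for Hamiltonian equations. *Comm. Pure Appl. Math.* 37 (1984).

[DDE] G. Dell'Antonio, B. D'Onofrio and I. Ekeland, Les systèmes hamiltoniens convexes et pairs ne sont pas ergodiques en général. *C. R. Acad. Sci. Paris* 315 (1992).

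[Eke1] I. Ekeland, An index theory for periodic solutions of convex Hamiltonian systems. *Proc. Sympos. Pure Math.* 45 (1986).

[GG1] V. L. Ginzburg and B. Z. Gürel, Hyperbolic fixed points and periodic orbits of Hamiltonian diffeomorphisms. *Duke Math. J.* 163 (2014).

[GG2] V. L. Ginzburg and B. Z. Gürel, Pseudo-rotations vs. rotations. *J. London Math. Soc.* 101 (2020).

[HuO] X. Hu and Y. Ou, Stability of closed characteristics on compact convex hypersurfaces in $\mathbf R^{2n}$. arXiv:1405.4057.

[LiO] L. Liu and Y. Ou, Three elliptic closed characteristics on the non-degenerate compact convex hypersurfaces in $\mathbf R^6$. arXiv:2603.12656.

[Lon] Y. Long, *Index Theory for Symplectic Paths with Applications.* Birkhäuser, 2002.

[LoZ] Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in $\mathbf R^{2n}$. *Ann. of Math.* 155 (2002).

[Mat] K. Matomäki, The distribution of $\alpha p$ modulo one. *Math. Proc. Cambridge Philos. Soc.* 147 (2009), 267–283.

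[Maz] M. Mazzucchelli, The Morse index of Chaperon's generating families. arXiv:1507.08344.

[Mos] J. Moser, New aspects in the theory of stability of Hamiltonian systems. *Comm. Pure Appl. Math.* 11 (1958).

[Sei] P. Seidel, The equivariant pair-of-pants product in fixed point Floer cohomology. *Geom. Funct. Anal.* 25 (2015).

[ShZ] E. Shelukhin and J. Zhao, The $\mathbf Z/(p)$-equivariant product-isomorphism in fixed point Floer cohomology. *J. Symplectic Geom.* 19 (2021).

[Wan] W. Wang, Stability of closed characteristics on compact hypersurfaces in $\mathbf R^{2n}$ under pinching condition. arXiv:0812.0049.

[WHL] W. Wang, X. Hu and Y. Long, Resonance identity, stability, and multiplicity of closed characteristics on compact convex hypersurfaces. *Duke Math. J.* 139 (2007).
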